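\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\uG}{\underline\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bf Strong Solutions for Stochastic Gradient Flows:\\ General Convex Energies and the Critical Exponent for Fast Diffusion}
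\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analytically strong solutions are constructed for stochastic gradient flows of arbitrary convex, lower semicontinuous functions on a Hilbert space. Besides monotonicity, only a one-sided bound on a generalized It\^o correction is needed. For single-valued subdifferentials this bound is equivalent to the energy inequality. We then treat singular equations with additive noise, for which the bound fails. On the torus, in every dimension and for nowhere vanishing noise, the stochastic fast diffusion equation with exponent $m$ has a strong solution for every bounded initial condition if $m>1/3$, and for no initial condition if $m\le1/3$. For noise that may vanish we obtain strong solutions when $m>1/2$, and for the singular $p$-Laplace equation when $p>3/2$.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 60H15, 35K67, 35B65, 47J35.

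\section{Introduction}

We study when a solution of
\begin{equation}\label{eq:main}
 dX_t+\partial\vp(X_t)\,dt\ni F_t(X_t)\,dt+B_t(X_t)\,dW_t
\end{equation}
is analytically strong, that is, when its drift is square integrable in the underlying Hilbert space $H$. Without noise, convexity and lower semicontinuity of $\vp$ suffice \cite{B73}. With noise, the general result is due to Gess \cite{G12}. It assumes a Gelfand triple, a doubling condition, differentiability of $\vp$, a bound on $D^2\vp$, coercivity and Lipschitz noise. Its applications cover porous media equations with exponent $m\ge1$ and $p$-Laplace equations with $p\ge2$. We extend this result in two directions.

First, we allow every convex, lower semicontinuous (l.s.c.) $\vp$, and noise that need not be Lipschitz. We define a substitute $\oG$ for the It\^o correction $\frac12\tr(B^*D^2\vp B)$. Strong solutions exist, and the initial condition is regularized, as soon as $\oG\le\theta\|\partial\vp\|_H^2$ up to lower order terms, with $\theta<1$ (Theorem \ref{thm:main}). This contains the main theorems of \cite{G12}. The range of $\theta$ is optimal, and the condition has a converse (Theorem \ref{thm:nec}).

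Second, we enter the singular range $m<1$, $p<2$ with additive noise. There the It\^o correction takes the value $+\infty$, so no pointwise condition of the above kind holds. We show that for
\[
 dX_t=\Delta(|X_t|^{m-1}X_t)\,dt+\sum_kg_k\,d\beta^k_t\quad\text{on }\T^d,\qquad \sum_kg_k^2>0,
\]
strong solutions exist precisely when $m>1/3$ (Theorem \ref{thm:fd}). For the one-dimensional $p$-Laplace equation the corresponding threshold is $p=4/3$. Theorem \ref{thm:deg} treats $m>1/2$ and $p>3/2$ in all dimensions, with no lower bound on the noise. The sharp result is proved for periodic boundary conditions and bounded initial data. We do not settle the range $1/3<m\le1/2$ for noise with zeros, nor the range $4/3<p\le3/2$ in dimension $d\ge2$.

Let us compare this with earlier work. Weaker notions of solution are available in great generality, for instance variational solutions \cite{KR79,RRW07} and variational inequalities \cite{BeR97,BR13}. After \cite{G12}, strong solutions were obtained for further degenerate equations in \cite{GR17}, and refined regularity for semilinear equations in \cite{MS20}. Scarpa and Stefanelli \cite{SS21} use Moreau envelopes to prove an It\^o formula for potentials that have a second derivative. For fast diffusion the closest result is that of Gess and R\"ockner \cite{GR15}, who construct strong solutions for $0\le m\le1$ and linear multiplicative noise; see also \cite{CGT24}. They point out that the decay of the noise coefficient at $X=0$ is what compensates the singularity. Additive noise has no such decay. The optimal regularity theory of \cite{BGW22} concerns $m>1$, and the strong solutions studied in \cite{W23} have $p\ge2$. For $p<2$, testing with the Laplacian \cite{Br15,SST23} controls $|\nabla X|^{p-2}|\nabla^2X|^2$, whereas the square of the drift carries the more singular weight $|\nabla X|^{2p-4}$. A recent survey is \cite{CGT25}. We know of no earlier result on strong solvability in the singular range with additive noise.

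The abstract proof uses the Yosida approximation. This route was set aside in \cite{G12} for lack of bounds on the Hessian of the Moreau envelope $\vp_\la$. The obstacle disappears if the noise is evaluated at the resolvent $J_\la y$. Indeed, the first order Taylor remainder of $\vp_\la$ at $y$ is at most that of $\vp$ at $J_\la y$.

The exponent $1/3$ has the following heuristic explanation. The noise crosses the layer $\{|X|\le a\}$ in time $a^2$. During that time, diffusion with coefficient $a^{m-1}$ acts over a distance $a^{(1+m)/2}$, and this should be the thickness of the layer. Its contribution $a^{m-1}a^{(1+m)/2}$ to the It\^o correction is summable over dyadic $a\le1$ exactly when $m>1/3$. The difficulty is to bound the area of the level sets near zero, in the absence of a $BV$ estimate for additive noise. We do this by induction on scales. At each scale we pass to the equation regularized at that scale and apply It\^o's formula to a weighted area functional.

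Section \ref{sec:setup} contains the setup and all main statements. Theorems \ref{thm:main} and \ref{thm:nec} are proved in Sections \ref{sec:proof} and \ref{sec:nec}. The singular equations are treated in Section \ref{sec:appl}.

\section{Setup and Main Results}\label{sec:setup}

Let $H,U$ be separable Hilbert spaces and let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration $(\mathcal F_t)$. We write $\|\cdot\|$ for the norm of $L_2(U,H)$. Throughout, $\vp:H\to[0,\infty]$ is convex and l.s.c., with $\vp(0)=0$. Any proper l.s.c.\ function that is quasi-convex in the sense of \cite{G12} can be brought to this form. One adds a multiple of $\|\cdot\|_H^2$, subtracts a supporting affine function and translates; the first two changes are compensated in $F$.

We use the standard properties \cite{B73} of
\[
 \vp_\la(y)=\inf_x\Big\{\vp(x)+\frac{\|y-x\|_H^2}{2\la}\Big\},\qquad J_\la=(1+\la\partial\vp)^{-1}.
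\]
In particular, $J_\la$ is a contraction, and $D\vp_\la(y)=(y-J_\la y)/\la$ belongs to $\partial\vp(J_\la y)$ and is $\la^{-1}$-Lipschitz in $y$.

For $\eta\in\partial\vp(x)$ put $R(k)=\vp(x+k)-\vp(x)-(\eta,k)_H\ge0$, and let $R_\la$ be the Moreau envelope of $R$. With $y=x+\la\eta$ we have $J_\la y=x$, and expanding the square gives
\begin{equation}\label{eq:R}
 R_\la(k)=\vp_\la(y+k)-\vp_\la(y)-(\eta,k)_H .
\end{equation}
The function $R_\la$ increases as $\la\downarrow0$, and
\begin{equation}\label{eq:Rbd}
\begin{gathered}
 0\le R_\la(k)\le\min\Big\{R(k),\frac{\|k\|_H^2}{2\la}\Big\},\\
 |R_\la(k)-R_\la(k')|\le\la^{-1}(\|k\|_H+\|k'\|_H)\|k-k'\|_H .
\end{gathered}
\end{equation}
For fixed $G\in L_2(U,H)$ define $q_{\la,\tau}(x,\eta;G)=\tau^{-1}\E R_\la(GW_\tau)$ and
\[
 \oG(x,\eta;G)=\sup_{\la>0}\limsup_{\tau\downarrow0}q_{\la,\tau},\qquad
 \uG(x,\eta;G)=\sup_{\la>0}\liminf_{\tau\downarrow0}q_{\la,\tau}.
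\]
These are Gaussian averaged relatives of Rockafellar's second epi-derivative \cite{R90}. Both equal $\frac12\tr(G^*D^2\vp(x)G)$ if $\vp\in C^2(H)$. In general \eqref{eq:Rbd} gives the convenient bound
\begin{equation}\label{eq:easy}
 \oG(x,\eta;G)\le\limsup_{\tau\downarrow0}\tau^{-1}\big(\E\vp(x+GW_\tau)-\vp(x)\big).
\end{equation}

Let $F_t(x)\in H$ for $x\in H$, and $B_t(x)\in L_2(U,H)$ for $x\in\D(\partial\vp)$, be progressively measurable for each $x$. We impose two conditions.
\begin{enumerate}
\item[(H1)] $F$ is Lipschitz in $x$, uniformly in $(t,\omega)$, and $F(0)$, $B(0)$ are square integrable on $[0,T]\times\Omega$. There are $\kappa\in[0,1)$ and $C\ge0$ such that, for all $\eta\in\partial\vp(x)$ and $\eta'\in\partial\vp(x')$,
\[
 \|B_t(x)-B_t(x')\|^2\le2\kappa(\eta-\eta',x-x')_H+C\|x-x'\|_H^2 .
\]
\item[(H2)] There are $\theta\in[0,1)$, $c\ge0$ and $0\le f\in L^1([0,T]\times\Omega)$ such that, for all $\eta\in\partial\vp(x)$,
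\[
 \oG(x,\eta;B_t(x))\le\theta\|\eta\|_H^2+c\big(\vp(x)+\|x\|_H^2\big)+f_t .
\]
\end{enumerate}
Condition (H1) is a joint monotonicity condition as in \cite{KR79}. It implies that $B\circ J_\la$ is Lipschitz on $H$. Since $B(x)=B(J_1(x+\eta))$, all processes $B(X)$ below are progressively measurable.

\begin{definition}
Let $X\in L^2(\Omega;C([0,T];H))$ be adapted, and let $\eta$ be progressively measurable with $\eta\in\partial\vp(X)$ almost everywhere. We call $X$ a \emph{strong solution} if $\eta\in L^2([0,T]\times\Omega;H)$ and, for $s=0$,
\[
 X_t=X_s+\int_s^t(F_r(X_r)-\eta_r)\,dr+\int_s^tB_r(X_r)\,dW_r,\qquad t\in[s,T].
\]
We call $X$ a \emph{strong solution on $(0,T]$} if, for every $s>0$, $\eta\in L^2([s,T]\times\Omega;H)$ and this identity holds.
\end{definition}

\begin{theorem}\label{thm:main}
Assume (H1), (H2) and $X_0\in L^2(\Omega,\mathcal F_0;H)$. Put
\[
 \K=\E\|X_0\|_H^2+\E\int_0^T\big(\|F_t(0)\|_H^2+\|B_t(0)\|^2+f_t\big)\,dt .
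\]
\begin{enumerate}
\item[(i)] If $\E\vp(X_0)<\infty$, then \eqref{eq:main} has a unique strong solution, and
\[
 \sup_{t\le T}\E\vp(X_t)+\E\int_0^T\|\eta_t\|_H^2\,dt\le C\big(\E\vp(X_0)+\K\big).
\]
\item[(ii)] If $X_0\in\overline{\D(\vp)}$ almost surely, then \eqref{eq:main} has a unique strong solution on $(0,T]$, and
\[
 \E\int_0^T\big(\vp(X_t)+t\|\eta_t\|_H^2\big)\,dt\le C\K .
\]
\end{enumerate}
Under (H1) alone, any two strong solutions on $(0,T]$ satisfy
\begin{equation}\label{eq:stab}
 \E\sup_{t\le T}\|X_t-X'_t\|_H^2\le C\,\E\|X_0-X_0'\|_H^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nec}
Assume (H1).
\begin{enumerate}
\item[(i)] Every strong solution on $(0,T]$ satisfies
\[
 \E\int_s^t\uG(X_r,\eta_r;B_r(X_r))\,dr<\infty,\qquad 0<s<t<T .
\]
\item[(ii)] Let $F=0$, let $B$ be independent of $(t,\omega)$, and fix constants $\theta\in[0,1)$ and $c,f\ge0$. Suppose that $\partial\vp$ is single-valued or that $\theta=1/2$. Then (H2) holds with these constants if and only if every $x\in\D(\partial\vp)$ is the initial value of a strong solution such that, for all $t\le T$,
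\begin{equation}\label{eq:EI}
\begin{aligned}
 \E\vp(X_t)&+(1-\theta)\E\int_0^t\|\eta_r\|_H^2\,dr\\
 &\le\vp(x)+\E\int_0^t\big[c(\vp(X_r)+\|X_r\|_H^2)+f\big]\,dr .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{G12}]
The hypotheses of \cite{G12} imply (H1) and (H2) with $\kappa=\theta=0$, and the coercivity assumptions (A4), (A4$'$) made there are not needed. To see this we use the notation of that paper, with its energy $\vp$ taken nonnegative. Write $N(w)=\sum_i(\sum_k\tilde\vp_1(w_k)^{1/p_i})^{p_i}$. For $x,w_1,\dots,w_j\in H_n$, It\^o's formula, (A2) and Gronwall's lemma give
\[
 \E\vp\Big(x+\sum_kw_k\beta^k_\tau\Big)\le\vp(x)+(e^{C\tau}-1)\big(1+\vp(x)+N(w)\big).
\]
By density, continuity on $V$ and Fatou's lemma, this extends to all $x,w_k\in V$. Lower semicontinuity on $H$ then allows $j\to\infty$. Take $w_k=B_t(x)\tilde e_k$ and use (A6) and \eqref{eq:easy}. This gives (H2), because convexifying $\vp$ only adds a multiple of $\|B_t(x)\|^2\le2N(w)$. Condition (H1) follows from (A5) and (A6).

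A simple energy excluded by the doubling condition of \cite{G12} is $\vp(x)=\int_{\T^d}(\frac12|\nabla x|^2+\cosh x-1)$ on $L^2$. For additive noise with coefficient $g\in(H^1\cap L^\infty)(\T^d;\ell^2)$, \eqref{eq:easy} gives $\oG\le\frac12\|\nabla g\|_2^2+\frac12\|g\|_\infty^2(1+\vp)$.
\end{remark}

\begin{remark}[$\theta=1$ is not admissible]
On $H=\R$ let $\vp(x)=\frac14(x^2-1)-\frac12\log x$ for $x>0$, $F(x)=x/2$ and $B=1$. Up to a translation this is our setting, and $\oG=\frac12\vp''\le(\vp')^2+\frac34$. The solution is the two-dimensional Bessel process. It has $\E X_t^{-2}=\infty$ for every $t>0$, so it is not strong on $(0,T]$.
\end{remark}

We turn to the singular equations. Let $\T^d=\R^d/\mathbb Z^d$, $U=\ell^2$, $W=(\beta^k)_k$, $0<m<1$, $p=1+m$ and $\Phi(\xi)=|\xi|^{m-1}\xi$. Consider
\begin{align}
 dX&=\Delta\Phi(X)\,dt+\sum_kg_k\,d\beta^k,\label{eq:FD}\\
 dX&=\dv\Phi(\nabla X)\,dt+\sum_kh_k\,d\beta^k.\label{eq:PL}
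\end{align}
For \eqref{eq:FD} we set $\xi=X$. Here the $g_k$ have mean zero, and $H$ is the mean zero subspace of $H^{-1}$ with norm $\|\nabla(-\Delta)^{-1}\cdot\|_2$. For \eqref{eq:PL} we set $\xi=\nabla X$, $g_k=\nabla h_k$ and $H=L^2$, and assume $\sum_k\|h_k\|_2^2<\infty$. In both cases $g=(g_k)_k$ is assumed to be a Lipschitz map from $\T^d$ to $\ell^2$, with pointwise norm $|g|$. Both equations have the form \eqref{eq:main} with $\vp=\frac1p\int|\xi|^p$. The solution is strong when $\nabla\Phi(X)$, respectively $\dv\Phi(\nabla X)$, belongs to $L^2([0,T]\times\Omega\times\T^d)$.

\begin{theorem}\label{thm:fd}
Assume $\min|g|>0$. Consider \eqref{eq:FD} with $d\ge1$, or \eqref{eq:PL} with $d=1$.
\begin{enumerate}
\item[(i)] If $m>1/3$, there is a unique strong solution for every $X_0\in L^2(\Omega,\mathcal F_0;H)$ with $\xi_0\in L^\infty(\Omega\times\T^d)$.
\item[(ii)] If $m\le1/3$, there is no strong solution on $(0,T]$, for any $X_0$ and any $T>0$.
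\end{enumerate}
\end{theorem}

For example, $g=(\cos2\pi x_1,\sin2\pi x_1,0,\dots)$ is admissible. The next result allows $g$ to vanish.

\begin{theorem}\label{thm:deg}
Let $1/2<m<1$, that is, $3/2<p<2$, and let $d\ge1$. For every $X_0\in L^2(\Omega,\mathcal F_0;H)$, each of \eqref{eq:FD} and \eqref{eq:PL} has a unique strong solution on $(0,T]$, and
\[
 \E\int_0^T\big(\vp(X_t)+t\|\eta_t\|_H^2\big)\,dt\le C(1+\E\|X_0\|_H^2).
\]
If $\E\vp(X_0)<\infty$, the solution is strong and $\E\int_0^T\|\eta_t\|_H^2\,dt\le C(1+\E\vp(X_0))$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The following lemma takes the place of the second order term in It\^o's formula.

\begin{lemma}\label{lem:ito}
Let $dY=b\,dr+G\,dW$ on $[s,T]$, with $b$ and $G$ square integrable. Let $\eta_r\in\partial\vp(x_r)$ be progressively measurable, and let $R_{\la,r}$ be the function $R_\la$ associated with $(x_r,\eta_r)$. Then, for $t<T$,
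\[
 \lim_{\tau\downarrow0}\int_s^t\big|\tau^{-1}\E R_{\la,r}(Y_{r+\tau}-Y_r)-\E q_{\la,\tau}(x_r,\eta_r;G_r)\big|\,dr=0 .
\]
\end{lemma}

\begin{proof}
Put $k=Y_{r+\tau}-Y_r$ and $k'=G_r(W_{r+\tau}-W_r)$. By independence, $\E R_{\la,r}(k')=\tau\E q_{\la,\tau}$. The quantity $\tau^{-1}\int_s^t\E(\|k\|_H^2+\|k'\|_H^2)\,dr$ is bounded. Moreover
\[
 \frac1\tau\int_s^t\E\|k-k'\|_H^2\,dr\le C\tau+\frac2\tau\int_0^\tau\!\!\int_s^t\E\|G_{r+v}-G_r\|^2\,dr\,dv\to0,
\]
by continuity of translations in $L^2$. Now apply \eqref{eq:Rbd} and the Cauchy--Schwarz inequality.
\end{proof}

We also use the following closure property. Suppose $\eta^n\in\partial\vp(x^n)$, $x^n\to X$ strongly and $\eta^n\rightharpoonup\eta$ weakly in $L^2([s,T]\times\Omega;H)$. Then $\eta\in\partial\vp(X)$ almost everywhere, by maximal monotonicity. Hence (H1) gives $B(x^n)\to B(X)$ in $L^2$.

\subsection{Initial conditions of finite energy}

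For $\la\le1$ let $Y=Y^\la$ solve the equation with Lipschitz coefficients
\[
 dY=(F(x)-\eta)\,dt+B(x)\,dW,\qquad x=J_\la Y,\quad\eta=D\vp_\la(Y),\quad Y_0=X_0 .
\]
We have $\|x\|_H\le\|Y\|_H$, $(\eta,x)_H\le(\eta,Y)_H$ and $\vp(x)\le\vp_\la(Y)\le(\eta,Y)_H$. Condition (H1) with $x'=\eta'=0$ gives, for some $\kappa'<1$,
\[
 \|B(x)\|^2\le2\kappa'(\eta,Y)_H+C\big(\|Y\|_H^2+\|B(0)\|^2\big).
\]
It\^o's formula for $\|Y\|_H^2$ and Gronwall's lemma therefore yield
\begin{equation}\label{eq:H}
 \sup_{t\le T}\E\|Y_t\|_H^2+\E\int_0^T\vp_\la(Y_t)\,dt\le C\K .
\end{equation}

By \eqref{eq:R}, for almost every $r$,
\[
 \E\vp_\la(Y_{r+\tau})-\E\vp_\la(Y_r)=\E\Big(\eta_r,\int_r^{r+\tau}(F(x)-\eta)\,dv\Big)_H+\E R_{\la,r}(Y_{r+\tau}-Y_r).
\]
Integrate over $r\in(0,t)$, divide by $\tau$ and let $\tau\downarrow0$. We use Lemma \ref{lem:ito} and the reverse Fatou lemma, which applies because $q_{\la,\tau}\le\|B(x)\|^2/(2\la)$. Together with (H2) this gives, for $t<T$ and then by continuity for $t=T$,
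\begin{equation}\label{eq:en}
\begin{aligned}
 \E\vp_\la(Y_t)&+(1-\theta)\E\int_0^t\|\eta\|_H^2\,dr\\
 &\le\E\vp(X_0)+\E\int_0^t\big[(\eta,F(x))_H+c(\vp(x)+\|x\|_H^2)+f\big]\,dr .
\end{aligned}
\end{equation}
By Young's inequality and \eqref{eq:H}, the left side is at most $C(\E\vp(X_0)+\K)$.

Let primes refer to a second parameter $\la'$. Since $Y-Y'=x-x'+\la\eta-\la'\eta'$, condition (H1) gives
\begin{multline*}
 d\|Y-Y'\|_H^2+2(1-\kappa)(\eta-\eta',x-x')_H\,dt\le2\big(Y-Y',(B(x)-B(x'))\,dW\big)_H\\
 +C\|Y-Y'\|_H^2\,dt+C(\la+\la')\big(\|\eta\|_H^2+\|\eta'\|_H^2\big)\,dt .
\end{multline*}
Taking expectations shows that $\sup_t\E\|Y_t-Y_t'\|_H^2$ and $\E\int(\eta-\eta',x-x')_H\,dt$ are $O(\la+\la')$. By (H1), so is $\E\int\|B(x)-B(x')\|^2dt$. The Burkholder--Davis--Gundy inequality now shows that $Y^\la$ converges to some $X$ in $L^2(\Omega;C([0,T];H))$.

Since $\|Y-x\|_H^2\le2\la\vp_\la(Y)$, also $x^\la_t\to X_t$ in $L^2(\Omega;H)$, uniformly in $t$. Along a subsequence $\eta^\la$ converges weakly. By the closure property $X$ is a strong solution, and the estimate in (i) follows by lower semicontinuity.

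For two strong solutions on $(0,T]$, perform the same computation with $\la=\la'=0$ on $[s,T]$ and let $s\downarrow0$. This proves \eqref{eq:stab} and uniqueness. The selection $\eta$ is then determined by the equation.

\subsection{Regularization of the initial condition}\label{sec:reg}

Suppose first that $\E\vp(X_0)<\infty$. It\^o's formula for $\|X\|_H^2$ gives, as in \eqref{eq:H},
\[
 \sup_t\E\|X_t\|_H^2+\E\int_0^T\vp(X_t)\,dt\le C\K .
\]
Restart the equation at time $s$. Part (i) and uniqueness give $\E\int_s^T\|\eta\|_H^2\,dt\le C(\E\vp(X_s)+\K)$. Integrating over $s\in(0,T)$ proves the estimate in (ii).

For general $X_0\in\overline{\D(\vp)}$ let $X_0^n=J_{1/n}X_0$. Then $X_0^n\to X_0$ in $L^2(\Omega;H)$, $\|X_0^n\|_H\le\|X_0\|_H$ and $\vp(X_0^n)\le\frac n2\|X_0\|_H^2$. The corresponding solutions converge by \eqref{eq:stab}, and $t^{1/2}\eta^n$ is bounded in $L^2$. The closure property on each interval $[s,T]$ and lower semicontinuity complete the proof. \qed

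\section{Necessary Conditions}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:nec}(i)]
The function $r\mapsto\E\vp(X_r)$ is bounded by $\E(\eta_r,X_r)_H$, so it is locally integrable on $(0,T]$. It suffices to treat the case where $s<t$ are Lebesgue points of this function. Since $R\ge R_\la$, for almost every $r$,
\[
 \E\vp(X_{r+\tau})-\E\vp(X_r)\ge\E\Big(\eta_r,\int_r^{r+\tau}(F(X)-\eta)\,dv\Big)_H+\E R_{\la,r}(X_{r+\tau}-X_r).
\]
Integrate over $(s,t)$ and divide by $\tau$. Let $\tau\downarrow0$, using Lemma \ref{lem:ito} and Fatou's lemma, and then let $\la\downarrow0$ by monotone convergence. We obtain
\[
 \E\int_s^t\uG\,dr\le\E\vp(X_t)-\E\vp(X_s)+\E\int_s^t(\eta,\eta-F(X))_H\,dr<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}(ii)]
If (H2) holds, let $\la\downarrow0$ in \eqref{eq:en}. The left side is handled by lower semicontinuity. On the right side use $\vp(x^\la)\le\vp(X)+(\eta^\la,x^\la-X)_H$. This gives \eqref{eq:EI}.

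Conversely, fix $\zeta\in\partial\vp(x)$, let $R$ be associated with $(x,\zeta)$, and put $c_x=c(\vp(x)+\|x\|_H^2)+f$. Gronwall's lemma and \eqref{eq:EI} give $\E\vp(X_\tau)\le\vp(x)+O(\tau)$. Hence the last integral in \eqref{eq:EI}, taken up to time $\tau$, is at most $c_x\tau+o(\tau)$. It follows that
\begin{equation}\label{eq:conv}
 \E R(X_\tau-x)+\E\int_0^\tau\big[(1-\theta)\|\eta_r\|_H^2-(\zeta,\eta_r)_H\big]\,dr\le c_x\tau+o(\tau).
\end{equation}
As $R\ge0$, we get $\E\int_0^\tau\|\eta\|_H^2\,dr=O(\tau)$. Then (H1) gives $\E\int_0^\tau\|B(X_r)-B(x)\|^2dr=o(\tau)$, and so $\E\|X_\tau-x-B(x)W_\tau\|_H^2=o(\tau)$. By \eqref{eq:Rbd},
\[
 \tau^{-1}\E R(X_\tau-x)\ge q_{\la,\tau}(x,\zeta;B(x))-o(1).
\]

Choose $\tau_n\downarrow0$ realizing $\limsup_\tau q_{\la,\tau}$, such that $\tau_n^{-1}\E\int_0^{\tau_n}\eta_r\,dr$ converges weakly to some $\zeta'$. Averaging the inequality $\vp(y)\ge\vp(X_r)+(\eta_r,y-X_r)_H$ and passing to the limit shows that $\zeta'\in\partial\vp(x)$. By \eqref{eq:conv} and Jensen's inequality,
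\[
 \limsup_{\tau\downarrow0}q_{\la,\tau}\le(\zeta,\zeta')_H-(1-\theta)\|\zeta'\|_H^2+c_x .
\]
If $\zeta'=\zeta$ or $\theta=1/2$, the right side is at most $\theta\|\zeta\|_H^2+c_x$. Since $\la$ was arbitrary, (H2) follows.
\end{proof}

\section{Applications to Singular Equations}\label{sec:appl}

For $d=1$ the derivative is an isometry from mean zero $L^2$ onto mean zero $H^{-1}$, and it carries \eqref{eq:PL} to \eqref{eq:FD}. The mean in \eqref{eq:PL} decouples. Thus Theorem \ref{thm:fd} need only be proved for \eqref{eq:FD}. Uniqueness always follows from \eqref{eq:stab}. We write
\[
 \av{v}=\E\int_0^T\!\!\int_{\T^d}v\,dx\,dt,\qquad\av{v;E}=\av{v\one_E}.
\]

\subsection{Fast Diffusion: Non-existence for $m\le1/3$}

\begin{proof}[Proof of Theorem \ref{thm:fd}(ii)]
By Theorem \ref{thm:nec}(i), it suffices to show that $\uG(x,\eta;B)=\infty$ whenever $\eta\in\partial\vp(x)$. Put $u=\Phi(x)$. Differentiating $\vp$ in smooth directions shows that $u\in H^1$ and $\eta=-\Delta u$.

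Let $\Psi^*(u)=\frac m{1+m}|u|^{1+1/m}$ be the convex conjugate of $|\cdot|^p/p$. For smooth $v$, Young's inequality gives
\[
 R(k)\ge\int vk-\int\big[\Psi^*(u+v)-\Psi^*(u)-xv\big].
\]
Since $\frac1{2\la}\|k\|_H^2\ge\int vk-\frac\la2\|\nabla v\|_2^2$, the same lower bound holds for $R_\la(k)$ after subtracting $\frac\la2\|\nabla v\|_2^2$. Take $k=BW_\tau$ and $v=\sum_{j\le n}v_j\beta^j_\tau$ with smooth $v_j$. We have $(\Psi^*)''(u)=|x|^{1-m}/m\in L^1$. Letting $\tau\downarrow0$ by dominated convergence, and then $\la\downarrow0$, we get
\[
 \uG\ge\sum_{j\le n}\int\Big(v_jg_j-\frac1{2m}|x|^{1-m}v_j^2\Big).
\]
This extends to bounded measurable $v_j$. Choose $v_j=mg_j/(|x|^{1-m}+\delta)$ and let $\delta\downarrow0$, $n\to\infty$. Then
\begin{equation}\label{eq:lower}
 \uG(x,\eta;B)\ge\frac m2\int|x|^{m-1}|g|^2,\qquad\text{where }0^{m-1}=\infty .
\end{equation}

Suppose that the right side is finite. Since $m\le1/3$, we have $|u|^{-2}\le1+|x|^{m-1}$. Thus $u\ne0$ almost everywhere, $1/u\in L^2$ and $\nabla u/u\in L^1$. So $w_\delta=\log(1+u_+/\delta)$ has gradient bounded in $L^1$, uniformly in $\delta$. As $x$ has mean zero, both $\{u>0\}$ and $\{u<0\}$ have positive measure. But $w_\delta\to\infty$ on the first set and $w_\delta=0$ on the second, which contradicts Poincar\'e's inequality.
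\end{proof}

Inequality \eqref{eq:lower} holds for every $0<m<1$. At $x=0$ it shows that (H2) fails for every nonzero additive noise. The existence proofs must therefore estimate the It\^o correction along the solution.

\subsection{Approximating Equations}\label{sec:approx}

Call the data \emph{smooth} if the noise has finitely many modes, all of them smooth, and $X_0\in L^\infty(\Omega;C^j)$ for every $j$. We replace $\Phi$ by smooth maps $\Phi_\ve=D\Psi_\ve$ with $\Psi_\ve(0)=0$ and $\Phi_\ve(0)=0$. We require $D\Phi_\ve$ to be bounded and uniformly positive definite for each $\ve$, and
\begin{equation}\label{eq:close}
 \sup_\xi\frac{|\Phi_\ve(\xi)-\Phi(\xi)|}{1+|\xi|}\to0\qquad(\ve\downarrow0).
\end{equation}
For smooth data, subtracting $BW$ gives, pathwise, a uniformly parabolic equation in divergence form. Its coefficients are H\"older continuous in time and smooth in the other variables. The De Giorgi--Nash and Schauder estimates \cite{LSU} give a unique solution $X^\ve$, which is adapted and has paths in $C([0,T];C^j)$ for every $j$.

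It\^o's formula can therefore be applied pointwise in $x$. Expectations are justified by stopping and Fatou's lemma; the functionals used are nonnegative unless stated otherwise. Let $\eta^\ve$ be minus the drift. Then
\begin{equation}\label{eq:energy}
 \E\int\Psi_\ve(\xi_t)+\E\int_0^t\|\eta^\ve\|_H^2\,dr\le\E\int\Psi_\ve(\xi_0)+\frac12\Big\langle\sum_kD\Phi_\ve(\xi)[g_k,g_k]\Big\rangle .
\end{equation}
For both equations, the components of $\xi$ satisfy
\begin{equation}\label{eq:xi}
 d\xi_l=\dv(\mathbf a\nabla\xi_l)\,dt+\sum_kg_{k,l}\,d\beta^k,\qquad\mathbf a=D\Phi_\ve(\xi).
\end{equation}
Here $\mathbf a\nabla\xi=\nabla\Phi_\ve(\xi)$ for \eqref{eq:FD}, and $\mathbf a\nabla\xi_l=\partial_l\Phi_\ve(\xi)$ for \eqref{eq:PL}. In particular, $\sup_t\E\|\xi_t\|_2^2$ is bounded uniformly in $\ve$.

\begin{lemma}\label{lem:limit}
If the data are smooth and $\liminf_{\ve\downarrow0}\E\int_0^T\|\eta^\ve\|_H^2\,dt\le C_*$, then there is a strong solution with $\E\int_0^T\|\eta\|_H^2\,dt\le C_*$. The latter property is preserved under convergence of $(X_0,B)$ in $L^2(\Omega;H)\times L_2(U,H)$.
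\end{lemma}

\begin{proof}
Let primes refer to $\ve'$. We have
\begin{equation}\label{eq:diff}
 \frac12\frac d{dt}\|X-X'\|_H^2=-\int(\xi-\xi')\cdot\big(\Phi_\ve(\xi)-\Phi_{\ve'}(\xi')\big).
\end{equation}
By monotonicity of $\Phi$ and \eqref{eq:close}, this is at most $o(1)\int(1+|\xi|^2+|\xi'|^2)$. Hence $X^\ve\to X$ in $L^2(\Omega;C([0,T];H))$. Along a subsequence, $\eta^\ve\rightharpoonup\eta$ with the stated bound.

For smooth $y\in H$, convexity of $\Psi_\ve$ and \eqref{eq:close} give
\[
 \vp(X^\ve)+(\eta^\ve,y-X^\ve)_H\le\vp(y)+o(1)\big(1+\|\xi^\ve\|_2^2\big).
\]
Integrate over an arbitrary measurable subset of $[0,T]\times\Omega$ and pass to the limit. A countable family of trigonometric polynomials approximates every $y\in\D(\vp)$ both in $H$ and in energy. Therefore $\eta\in\partial\vp(X)$ almost everywhere.

For the second assertion, It\^o's formula and monotonicity show that the solutions are Cauchy in $L^2(\Omega;C([0,T];H))$. The closure property of Section \ref{sec:proof} then applies.
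\end{proof}

General data are approximated by smooth data through mollification, truncation of the modes, and multiplication of $X_0$ by $\one_{\{\|X_0\|_H\le n\}}$. These operations do not increase $\vp(X_0)$, $\|\xi_0\|_\infty$ or $\|g\|_{W^{1,\infty}}$, and the approximations of $g$ converge uniformly. It thus suffices to prove estimates for smooth data whose constants depend only on these quantities and, in Section \ref{sec:fd}, on a lower bound for $|g|$.

\subsection{Fast Diffusion: Existence for $m>1/3$}\label{sec:fd}

Let $1/3<m<1$. In this subsection $c$ and $C$ are positive constants depending only on $d$, $m$, $T$, $\|X_0\|_\infty$, $\|g\|_{W^{1,\infty}}$ and $\min|g|$.

Fix smooth odd functions $\phi$ and $\Theta$ as follows. We take $\phi'>0$, and $\phi=\Phi$ outside $[-1,1]$. We take $0\le\Theta'\le1$, $\Theta=0$ on $[-1,1]$, and $\Theta'=1$ outside $[-2,2]$. For $\ve\le1$ set
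\[
 M=\ve^{-1/6},\qquad\phi_\ve(z)=\ve^m\phi(z/\ve),\qquad\Phi_\ve(z)=\phi_\ve(z)+M^m\Theta(z/M).
\]
Then \eqref{eq:close} holds, $\Phi_\ve=\Phi$ for $\ve\le|z|\le M$, and $A=\Phi_\ve'$ satisfies
\begin{equation}\label{eq:A}
 c\le\frac{A(z)}{\big((|z|\vee\ve)\wedge M\big)^{m-1}}\le C,\qquad|A'(z)|\le\frac{CA(z)}{|z|\vee\ve}.
\end{equation}
Let $\mu_\ve(a)=\av{1;|X^\ve|\le a}$. The main estimate is the following.

\begin{proposition}\label{prop:occ}
For $0<\ve\le1$ and $a\ge\ve$ we have $\mu_\ve(a)\le Ca^{2/3}$.
\end{proposition}

Since $m-1+2/3>0$, dyadic summation then gives $\av{A(X^\ve)}\le C$. Theorem \ref{thm:fd}(i) follows from \eqref{eq:energy} and Lemma \ref{lem:limit}.

To prove the proposition, fix $\ve_0\in(0,1]$ and put
\[
 N=1+\sup\big\{a^{-2/3}\mu_\ve(a):\ \ve_0\le\ve\le1,\ a\ge\ve\big\}<\infty .
\]
We shall bound $N$ independently of $\ve_0$. Let $\ve\in[\ve_0,1]$. We write $X=X^\ve$, $Z=\nabla X$, $u=\Phi_\ve(X)$ and $A=A(X)$, so that $\nabla u=AZ$. We also set
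\[
 \sigma=\frac{3m-1}6>0,\qquad\gamma_1=\ve^{(1-m)/2},\qquad\gamma_0=\ve^{(3+m)/6},\qquad\vt(t)=\min\{1,t/\ve\},
\]
and define the averaged area of the level sets near zero by
\[
 P(b)=b^{-1}\av{\vt|Z|;|X|\le b}.
\]
Note that $\ve\le\gamma_0\le\ve^{1/2}$, $\gamma_0/\gamma_1=\ve^{2m/3}$, $\ve/\gamma_1=\ve^{2/3+\sigma}$ and $A\le C\gamma_1^{-2}$.

\begin{lemma}[First order bounds]\label{lem:first}
We have $\av{|X|^{20}}+\av{|Z|^2}\le C$ and $\av{A}+\av{|\nabla u|^2}\le CN$. For $\ve\le b\le1$ we have $P(b)\le CNb^{-\sigma}$.
\end{lemma}

\begin{proof}
For convex $\chi\ge0$ of class $C^2$, It\^o's formula gives
\[
 \E\int\chi(X_t)+\E\int_0^t\!\!\int\chi''(X)A|Z|^2\le\E\int\chi(X_0)+C\,\E\int_0^t\!\!\int\chi''(X).
\]
The choice $\chi=z^{20}$ and Gronwall's lemma bound the moment. The choice $\chi''=1+z^2\ge c/A$ bounds $\av{|Z|^2}$. Dyadic summation gives $\av A\le CN$, and then \eqref{eq:energy} bounds $\av{|\nabla u|^2}$.

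Finally take $\one_{[-b,b]}\le\chi''\le\one_{[-2b,2b]}$ with $\chi(0)=\chi'(0)=0$. This gives
\[
 \av{A|Z|^2;|X|\le b}\le C(b+\mu_\ve(2b))\le CNb^{2/3}.
\]
Also $\av{A^{-1};|X|\le b}\le CNb^{1-m+2/3}$. The bound on $P$ follows by Cauchy--Schwarz.
\end{proof}

The next lemma allows us to study level $\ve$ using only the equation regularized at level $\ve$.

\begin{lemma}[Change of regularization]\label{lem:change}
For $\ve'\le\ve$ we have $\mu_{\ve'}(\ve)\le C\mu_\ve(2\ve)+C\ve$.
\end{lemma}

\begin{proof}
The functions $\phi_\ve$ and $\phi_{\ve'}$ are increasing and agree outside $[-\ve,\ve]$. Hence $(z-z')(\phi_\ve(z)-\phi_{\ve'}(z'))$ can be negative only if $|z|,|z'|\le\ve$, and then it is at least $-4\ve^{1+m}$. If $|z'|\le\ve$ and $|z|>2\ve$, it is at least $(2^m-1)\ve^{1+m}$. The terms containing $\Theta$ vanish unless $|z|\vee|z'|>M$. They change the product by at most $4M^{-18}(z^{20}+z'^{20})$.

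By \eqref{eq:diff}, $\av{(X-X')(\Phi_\ve(X)-\Phi_{\ve'}(X'))}\le0$. Since $M^{-18}=\ve^3$, we obtain
\[
 (2^m-1)\ve^{1+m}\av{1;|X'|\le\ve,\ |X|>2\ve}\le4\ve^{1+m}\mu_\ve(\ve)+C\ve^3 .\qedhere
\]
\end{proof}

We now compute the evolution of a weighted area. For $\gamma>0$ let $V=V(Z)=(\gamma^2+|Z|^2)^{1/2}$, and put
\[
 S=V^2D^2V=VI-\frac{Z\otimes Z}V,\qquad Q=A\tr\big(\nabla^2X\,D^2V\,\nabla^2X\big).
\]
We write $V_0,S_0,Q_0$ when $\gamma=\gamma_0$. Note that $\gamma^2V^{-3}I\le D^2V\le V^{-1}I$ and $D^2V\,Z=\gamma^2V^{-3}Z$.

Let $\psi\ge0$ be smooth. We have $dZ_i=\partial_j(u_{ij})\,dt+\sum_k\partial_ig_k\,d\beta^k$, where $u_{ij}=AX_{ij}+A'Z_iZ_j$. It\^o's formula and one integration by parts show that the drift of $\int\psi(X)V(Z)\,dx$ is $\int(I_1+I_2)\,dx$, where
\begin{align*}
 I_1&=\psi'A\,S:\nabla^2X+\psi'A'\frac{\gamma^2|Z|^2}V-\psi Q-\psi A'(D^2V\,Z)\cdot(\nabla^2X\,Z),\\
 I_2&=\tfrac12\psi''V|g|^2+\psi'\sum_kg_k\,DV\cdot\nabla g_k+\tfrac12\psi\sum_kD^2V[\nabla g_k,\nabla g_k].
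\end{align*}
By Cauchy--Schwarz for the form $D^2V$, the last term of $I_1$ is at most $\frac12\psi Q+\frac12\psi\gamma^2A'^2A^{-1}|Z|$. Thus
\begin{equation}\label{eq:I}
\begin{aligned}
 I_1&\le\psi'A\,S:\nabla^2X-\tfrac12\psi Q+\gamma^2|Z|\big(|\psi'A'|+\psi A'^2/A\big),\\
 I_2&\le\tfrac12\psi''V|g|^2+C|\psi'|+C\psi/\gamma .
\end{aligned}
\end{equation}
The first term of $I_1$ contains the curvature of the level sets. We control it by two crude global estimates. From now on $K\ge1$ is a parameter with $K\ve\le1$, and $C_K$ may also depend on $K$.

\begin{lemma}[Second order bounds]\label{lem:second}
For $\ve\le b\le K\ve$,
\[
 \av{\vt Q_0}\le\frac{CN}{\gamma_0},\qquad\av{\vt AV_0^3;|X|\le b}\le C_KN\ve^{1-m}M^{(1-m)/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:A},
\[
 A'^2/A\le CA(|X|\vee\ve)^{-2}\le C\ve^{-(3+m)/2}A^{3/2}=C\gamma_0^{-3}A^{3/2}.
\]
Apply \eqref{eq:I} with $\psi=1$, $\gamma=\gamma_0$ and the time weight $\vt$. This gives
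\[
 \tfrac12\av{\vt Q_0}\le\av{\vt'V_0}+C\gamma_0^{-1}\big(1+\av{A^{1/2}|\nabla u|}\big).
\]
Here $\av{\vt'V_0}\le\gamma_0+\ve^{-1/2}\av{|Z|^2}^{1/2}\le C/\gamma_0$. Lemma \ref{lem:first} now yields the first estimate.

Next, $du=(A\Delta u+\frac12A'|g|^2)\,dt+A\sum_kg_k\,d\beta^k$. The drift of $\frac12\int|\nabla u|^2$ is therefore
\begin{multline*}
 \int\Big(-A|\Delta u|^2-\tfrac12A'|g|^2\Delta u+\tfrac12\sum_k|\nabla(Ag_k)|^2\Big)\\
 \le\int\Big(-\tfrac12A|\Delta u|^2+C\ve^{-2}\big(A+|\nabla u|^2\big)\Big),
\end{multline*}
where we used $|A'|\le CA/\ve$ and $A\le C\ve^{-2}$. Inserting the weight $\vt$ gives $\av{\vt A|\Delta u|^2}\le CN\ve^{-2}$. Since $A\ge cM^{m-1}$,
\[
 \av{\vt|\nabla^2u|^2}=\av{\vt|\Delta u|^2}\le CN\ve^{-2}M^{1-m}.
\]

Let $\hat u$ be the truncation of $u$ at $\pm b^m$. As $\{|X|\le b\}=\{|u|\le b^m\}$,
\[
 \int_{\{|X|\le b\}}|\nabla u|^3=-\int\hat u\,\dv(|\nabla u|\nabla u)\le Cb^m\int|\nabla u|\,|\nabla^2u| .
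\]
On this set $A|Z|^3=A^{-2}|\nabla u|^3\le Cb^{2-2m}|\nabla u|^3$. By Cauchy--Schwarz,
\[
 \av{\vt A|Z|^3;|X|\le b}\le CNb^{2-m}\ve^{-1}M^{(1-m)/2}.
\]
Finally, $\gamma_0^3\av A\le CN\ve^{1-m}$. This proves the second estimate.
\end{proof}

\begin{lemma}[Comparison of two levels]\label{lem:two}
Put $\delta=\min\{\sigma,(1-m)/24\}$. For $\ve\le a\le b\le K\ve$ and $\gamma_0\le\gamma\le\gamma_1$,
\begin{equation}\label{eq:two}
 \frac1a\av{\vt V;|X|\le a/2}\le\frac Cb\av{\vt V;|X|\le b}+C\Big(\frac{\gamma b}{\gamma_1\ve}\Big)^2P(b)+C_KN\ve^{\delta-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an even, smooth probability density $\varrho$ that is supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Set $\varrho_a=a^{-1}\varrho(\cdot/a)$ and $\psi=\frac12|\cdot|*(\varrho_b-\varrho_a)$. Then $\psi$ is supported in $[-b,b]$, and
\[
 0\le\psi\le b,\qquad|\psi'|\le1,\qquad\psi''=\varrho_b-\varrho_a\le C/b .
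\]
Taylor's formula and $\psi\ge0$ imply $\psi'^2\le C\psi/b$.

Split $S=S_0+(S-S_0)$. Since $\tr D^2V_0\le d/V_0$, Cauchy--Schwarz gives
\[
 A|S_0:\nabla^2X|\le C(AV_0^3Q_0)^{1/2}.
\]
The matrix $S-S_0=(V-V_0)\big(I+Z\otimes Z/(VV_0)\big)$ has operator norm at most $2\gamma^2/V$. Moreover $Q\ge A\gamma^2V^{-3}|\nabla^2X|^2$ and $A\gamma^2\le C$. Hence
\[
 |\psi'|A\,|(S-S_0):\nabla^2X|\le C|\psi'|(A\gamma^2VQ)^{1/2}\le\tfrac12\psi Q+CV/b .
\]
Insert these bounds in \eqref{eq:I}, and use $|A'|\le CA/\ve$ and $A\le C\gamma_1^{-2}$. On $\{|X|\le b\}$ we obtain
\begin{align*}
 I_1&\le C(AV_0^3Q_0)^{1/2}+\frac Cb\,V+C\Big(\frac\gamma{\gamma_1}\Big)^2\frac b{\ve^2}\,|Z|,\\
 I_2&\le-\frac ca\,V\one_{\{|X|\le a/2\}}+\frac Cb\,V+CK .
\end{align*}
The second line uses $\min|g|>0$ and $b/\gamma\le K$. Outside $\{|X|\le b\}$, both $I_1$ and $I_2$ vanish.

Apply It\^o's formula to $\vt\int\psi(X)V$. This functional is nonnegative and vanishes at $t=0$. Since $\vt'\psi\le K$, we get \eqref{eq:two} with the last term replaced by
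\[
 C_K\av{1+V}+C\av{\vt Q_0}^{1/2}\av{\vt AV_0^3;|X|\le b}^{1/2}.
\]
The first summand is at most $C_K$, and $\delta\le\sigma$. By Lemma \ref{lem:second}, the second is at most $C_KN\ve^\nu$, where
\[
 \nu=\frac12\Big(-\frac{3+m}6+(1-m)-\frac{1-m}{12}\Big)=\frac{1-m}{24}-\sigma\ge\delta-\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:occ}]
Let $L\ge4$, $K\ge2L$ and $\ve_0\le\ve\le1/K$. We apply Lemma \ref{lem:two} twice.

First take $\gamma=\gamma_0$, $a=2L\ve$ and $b=K\ve$. We use $|Z|\le V_0\le\gamma_0+|Z|$ and $P(b)\le CNb^{-\sigma}$. We also have $\gamma_0/\gamma_1=\ve^{2m/3}\le\ve^\delta$ and
\[
 \gamma_0\,\mu_\ve(b)/b\le N\gamma_0\ve^{-1/3}=N(\gamma_0/\gamma_1)\ve^{-\sigma}.
\]
Therefore
\begin{equation}\label{eq:P}
 P(L\ve)\le N\ve^{-\sigma}\big(CK^{-\sigma}+C_K\ve^\delta\big).
\end{equation}

Next take $\gamma=\gamma_1$, $a=4\ve$ and $b=L\ve$. Since $\gamma_1\le V\le\gamma_1+|Z|$,
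\[
 \frac{\gamma_1}\ve\av{\vt;|X|\le2\ve}\le\frac{C\gamma_1}{L\ve}\,\mu_\ve(L\ve)+CL^2P(L\ve)+C_KN\ve^{\delta-\sigma}.
\]
Multiply by $\ve/\gamma_1=\ve^{2/3+\sigma}$, and use \eqref{eq:P} and $\av{1-\vt}\le\ve$. Together with Lemma \ref{lem:change}, this gives for all $\ve'\le\ve$
\[
 \ve^{-2/3}\mu_{\ve'}(\ve)\le C+N\big(CL^{-1/3}+CL^2K^{-\sigma}+C_K\ve^\delta\big).
\]
Choose $L$ large, then $K$ large, and then $\ve_1\le1/K$ small, so that the bracket is at most $1/2$ for $\ve\le\ve_1$. This is possible because $\sigma>0$, and the choices do not depend on $\ve_0$.

We have shown that $a^{-2/3}\mu_{\ve'}(a)\le C+N/2$ for $\ve_0\le\ve'\le a\le\ve_1$. For $a>\ve_1$ the left side is at most $T\ve_1^{-2/3}$. Hence $N\le C+N/2$. Since $N$ is finite, $N\le2C$, uniformly in $\ve_0$.
\end{proof}

\subsection{Singular $p$-Laplace Equations and Noise with Zeros}

Here we double the space variable. We use a function of two values of $\xi$ that is convex in each value separately but concave along the diagonal. Such functions are familiar from Tartar's trace problem for separately convex functions; see \cite{KP17}.

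\begin{proof}[Proof of Theorem \ref{thm:deg}]
Take smooth data, and for $\ve\le1$ set
\[
 \Phi_\ve(\xi)=A\xi,\qquad A=(\ve^2+|\xi|^2)^{(m-1)/2}+\ve .
\]
Then \eqref{eq:close} holds and $mA\le\mathbf a\le A$ in \eqref{eq:xi}. Fix $1<\alpha<2m$, so that $\alpha<p$. Put $\Lambda=1+\sup_t\E\int|\xi_t|^p$, which is finite.

\emph{Step 1: the two-point function.} For $\delta\in(0,1)$ define
\[
 r^2=|\xi|^2+|\xi'|^2+\ve^2,\qquad G(\xi,\xi')=C_0\big(|\xi-\xi'|^2+\delta^2r^2\big)^{\alpha/2}-r^\alpha .
\]
If $q$ is a nonnegative quadratic form, $c>0$ and $w=(q+c)^{1/2}$, then
\[
 \alpha(\alpha-1)w^{\alpha-2}q(v)\le D^2(w^\alpha)[v,v]\le\alpha w^{\alpha-2}q(v).
\]
We apply this to both terms of $G$, noting that $\delta^2r^2\le|\xi-\xi'|^2+\delta^2r^2\le3r^2$. For $C_0$ large, independently of $\delta$, we get
\begin{equation}\label{eq:G1}
 D_\xi^2G\ge r^{\alpha-2}I,\qquad D_{\xi'}^2G\ge r^{\alpha-2}I .
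\end{equation}
Fix $\delta$ with $4C_0\delta^\alpha\le\alpha-1$. If $|g(x)-g(y)|\le\delta|g(x)|$, then $v_k=(g_k(x),g_k(y))$ satisfies
\begin{equation}\label{eq:G2}
\begin{aligned}
 \sum_kD^2G[v_k,v_k]&\le\alpha\big(2C_0\delta^\alpha-(\alpha-1)\big)r^{\alpha-2}\sum_k|v_k|^2\\
 &\le-c\,r^{\alpha-2}|g(x)|^2 .
\end{aligned}
\end{equation}
Moreover, $|D^jG|\le Cr^{\alpha-j}$ for $j=0,1,2$.

\emph{Step 2: a local estimate.} Fix $s_0\ge\|g\|_{W^{1,\infty}}$ and let $s=2^{-j}s_0$, $j\ge0$. Cover $E_s=\{s/2<|g|\le s\}$ by balls $B_i$ of radius $\rho=cs$, centred in $E_s$, whose doubles have bounded overlap. For $c$ small we have $\rho\le1/8$, and for all $x,y\in2B_i$,
\[
 |g(x)|\ge s/4,\qquad|g(x)-g(y)|\le\delta|g(x)| .
\]
Let $\zeta$ be a standard cutoff between $B_i$ and $2B_i$. Apply It\^o's formula to
\[
 \iint G(\xi(x),\xi(y))\,\zeta^2(x)\zeta^2(y)\,dx\,dy .
\]
This functional has no sign, but its martingale part is square integrable because $|DG|\le C(1+r)$. By \eqref{eq:G2}, the integrand of the It\^o correction is at most $-cs^2r^{\alpha-2}\zeta^2(x)\zeta^2(y)$.

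Consider the drift in the variable $x$; the drift in $y$ is treated in the same way. Integrate by parts in \eqref{eq:xi} and omit the factor $\zeta^2(y)$. By \eqref{eq:G1}, the resulting integrand is at most
\[
 -mAr^{\alpha-2}|\nabla\xi|^2\zeta^2-\sum_l\partial_{\xi_l}G\ \mathbf a\nabla\xi_l\cdot\nabla(\zeta^2).
\]
The flux $\mathbf a\nabla\xi_l$ is a derivative of $\Phi_\ve(\xi)$. A second integration by parts therefore replaces the last term by one bounded by
\[
 CA|\xi|\big(r^{\alpha-2}|\nabla\xi|\,\zeta\rho^{-1}+r^{\alpha-1}\rho^{-2}\big)\one_{2B_i}.
\]
By Young's inequality, the sum of the two terms is at most
\[
 C\rho^{-2}A|\xi|r^{\alpha-1}\one_{2B_i}\le C\rho^{-2}(1+r^p)\one_{2B_i}.
\]
The contributions at times $0$ and $T$ are bounded using $|G|\le C(1+r^p)$. Divide by $|B_i|$ and sum over $i$. This gives
\[
 s^2\sum_i\frac1{|B_i|}\,\E\int_0^T\!\!\iint_{B_i\times B_i}r^{\alpha-2}\le Cs^{-2}\Lambda .
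\]

\emph{Step 3: conclusion.} Let $\ve\le a\le1$. We have $r^{\alpha-2}\ge ca^{\alpha-2}$ whenever $|\xi(x)|,|\xi(y)|\le a$. Hence
\[
 \E\int_0^T\sum_i\frac{|B_i\cap\{|\xi|\le a\}|^2}{|B_i|}\,dt\le Cs^{-4}a^{2-\alpha}\Lambda .
\]
Since $\sum_i|B_i|\le C$, Cauchy--Schwarz gives $\av{|g|^2\one_{E_s};|\xi|\le a}\le Ca^{1-\alpha/2}\Lambda^{1/2}$. The same quantity is trivially at most $Ts^2$. Use the first bound for $s\ge a$ and the second for $s<a$. Then
\[
 \av{|g|^2;|\xi|\le a}\le Ca^{1-\alpha/2}\log(2/a)\,\Lambda^{1/2}.
\]
As $m>\alpha/2$, dyadic summation in $a$ yields $\av{A|g|^2}\le C\Lambda^{1/2}$.

Insert this in \eqref{eq:energy}, and use $\Psi_\ve\ge|\xi|^p/p-1$ and Young's inequality. We obtain
\[
 \Lambda+\E\int_0^T\|\eta^\ve\|_H^2\,dt\le C\Big(1+\E\int\Psi_\ve(\xi_0)\Big).
\]
The right side converges to $C(1+\E\vp(X_0))$ as $\ve\downarrow0$. Lemma \ref{lem:limit} now proves the statement for initial conditions of finite energy. The constant is uniform over time intervals of length at most $T$, and $\D(\vp)$ is dense in $H$. The argument of Section \ref{sec:reg} therefore gives the statement for all $X_0\in L^2(\Omega,\mathcal F_0;H)$.
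\end{proof}

\end{document}
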